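# Optimal Delaunay multifiltrations for any number of functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a set of $n$ points in $\mathbb R^d$ with a function $\gamma\colon X\to\mathbb R^k$, where $d$ and $k$ are fixed. We construct a simplicial filtration with $O(n^{\lceil (d+k)/2\rceil})$ simplices that is weakly equivalent to the sublevel offset filtration of $\gamma$, and we compute it in time $O(n\log n+n^{\lceil (d+k)/2\rceil})$. We prove that no one-critical model is asymptotically smaller in the worst case. For $k=2$ our filtration is the Delaunay trifiltration of Alonso, Kerber, Lam, Lesnick and Rathod. We improve their time bound by a factor of $n$ in every dimension, and their size bound by a factor of $n$ in every even dimension. We also give an output-sensitive algorithm, which in the plane is optimal up to logarithmic factors.

## 1. Introduction

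Order $\mathbb R^k$ coordinatewise, put $X_p=\{x\in X:\gamma(x)\le p\}$, and let $B_r(x)$ be the closed ball of radius $r$ about $x$. The *sublevel offset filtration* is
$$\mathcal O(\gamma)_{p,r}=\bigcup_{x\in X_p}B_r(x),\qquad (p,r)\in\mathbb R^k\times[0,\infty).$$
The case $\gamma=(-\delta,\delta)$, with $\delta\colon X\to\mathbb R$, is the *interlevel* case.

Two filtrations are *weakly equivalent* if they are joined by a zigzag of natural transformations that are pointwise homotopy equivalences. A *model* of $\mathcal O(\gamma)$ is a weakly equivalent filtration of a finite cell complex by subcomplexes, in which each cell has a single birth grade. Its *size* is its number of cells.

Throughout, $d,k\ge1$ are constants, running times refer to the real RAM, and $\tilde O$ hides powers of $\log n$.

### Previous results

- For $k=1$, Alonso, Kerber, Lam and Lesnick [1] constructed Delaunay and Delaunay–Čech models of size $O(n^{\lceil (d+1)/2\rceil})$. Their algorithm takes time $O(n^{\lceil d/2\rceil+1})$.
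- For $k=2$, Alonso, Kerber, Lam, Lesnick and Rathod [2] obtained size $O(n^{\lceil (d+1)/2\rceil+1})$ and time $O(n^{\lceil d/2\rceil+2})$. In their experiments the size grows nearly linearly, but the time grows nearly quadratically.
- Edelsbrunner and Pach [12] showed that a union of $n$ congruent balls can have a Betti number of order $n^{\lceil d/2\rceil}$. This gives a lower bound of that order for any model.

Both [1] and [2] assume general position. To my knowledge these are the best published bounds, and no comparable construction was known for $k\ge3$. The recent Flood bifiltration [11] treats $k=1$ and is an approximation.

### New results

Put
$$m=\lceil (d+k)/2\rceil .$$

**Theorem 1.** For any $n$ points in $\mathbb R^d$ and any $\gamma\colon X\to\mathbb R^k$, the filtration $\mathcal O(\gamma)$ has a simplicial model $\mathcal{DC}(\gamma)$ of dimension at most $d+k$ and size $O(n^m)$. It can be computed deterministically in time $O(n\log n+n^m)$. The points need not be distinct or in general position.

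For points in general position, the same holds for a second model $\mathcal D(\gamma)$, and for $k\le 2$ these two models are exactly those of [1, 2].

**Theorem 2.** For all $d,k\ge 1$ there are $n$-point inputs in general position for which every model of $\mathcal O(\gamma)$ has size $\Omega(n^m)$. Over any field, the multigraded Betti numbers of the modules $H_j(\mathcal O(\gamma))$, summed over all $j$, also total $\Omega(n^m)$. For $k=2$ this holds already in the interlevel case.

So the size in Theorem 1 is optimal for all $d,k$, and the time is optimal whenever $d+k\ge3$.

| Case | Previous size bound | Previous time bound | Size and time, now tight |
|---|---|---|---|
| $k=1,\ d=3$ | $n^2$ | $n^3$ | $n^2$ |
| $k=2,\ d=2$ | $n^3$ | $n^3$ | $n^2$ |
| $k=2,\ d=3$ | $n^3$ | $n^4$ | $n^3$ |
| $k=2$ | $n^{\lceil (d+1)/2\rceil+1}$ | $n^{\lceil d/2\rceil+2}$ | $n^{\lceil d/2\rceil+1}$ |
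| $k\ge3$ | none | none | $n^{\lceil (d+k)/2\rceil}$ |

Since repeated points are allowed, Theorem 1 also covers point clouds in which a point has several incomparable birth grades. Use one copy of the point per grade, and let $n$ count the copies.

**Theorem 3.** Let $X$ be in general position, and let $N$ be the common size of $\mathcal D(\gamma)$ and $\mathcal{DC}(\gamma)$. Both can be computed in time
$$\tilde O\big(N+(nN)^{\theta}\big),\qquad \theta=1-\frac1{\lceil d/2\rceil+1}.$$
For every $k$, this is $\tilde O(N)$ when $d\le2$, and $\tilde O(N+(nN)^{2/3})$ when $d\le4$.

Output-sensitive enumeration of Delaunay triangles over all time windows, which corresponds to the interlevel case, goes back to Funke and Weitbrecht [14]. Theorem 3 allows arbitrary $\gamma$, $k$ and $d$.

### Method and credit

We show that the whole incremental Delaunay complex can be read off from one simple polyhedron with at most $n+k$ facets in dimension $d+k+1$. The polyhedron combines the paraboloid lifting with the exponential lifting used for Scarf complexes by Bárány, Howe and Scarf [3] and by Bayer, Peeva and Sturmfels [5]. The symbols $\infty_i$ and the pivoting below are modelled on Scarf's primitive sets [17]. The product cover in Section 4 adapts an idea of Blaser and Brun [6], as presented in [2]. The arcs in the lower bound are inspired by [12].

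### Results used

**(T1) Polyhedra** [15, 18]. A polyhedron in $\mathbb R^D$ that is defined by $n$ inequalities and contains no line has $O(n^{\lfloor D/2\rfloor})$ vertices. Every nonempty face contains a vertex, and the graph of vertices and bounded edges is connected.

**(T2) Halfspace intersection.** Given an interior point, these vertices can be listed with their defining inequalities in time $O(n\log n+n^{\lfloor D/2\rfloor})$. This holds in expectation by [10] and deterministically by [8]. The algorithms inspect the input only through signs of bounded-degree polynomials in the coefficients of boundedly many inequalities.

**(T3) Functorial nerve theorem** [4]. The union of finitely many closed convex sets in Euclidean space is joined to their nerve by a zigzag of homotopy equivalences that is natural under inclusions of families. In particular, suppose $A_x\subseteq A'_x$ are closed and convex, and $\bigcup A_x\hookrightarrow\bigcup A'_x$ is a homotopy equivalence. Then the inclusion of nerves is a homotopy equivalence.

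**(T4) Quadratic programming** [16, 9]. In fixed dimension, a convex quadratic function can be minimized subject to $n$ linear inequalities in time $O(n)$.

**(T5) Ray shooting** [7]. Given an intersection of $n$ halfspaces in $\mathbb R^{d+1}$, a query asks for the first bounding hyperplane hit by a ray starting inside it. An online sequence of $q$ queries can be answered in total time $\tilde O(n+q+(nq)^\theta)$, including preprocessing, with $\theta$ as in Theorem 3.

## 2. The complex

Until Section 5.2 we assume *general position*: any $d+1$ or fewer points of $X$ are affinely independent, and no $d+2$ lie on a sphere. This follows from the assumption made in [1, 2]. It implies that the points of $X$ on any sphere are affinely independent.

For each $i\le k$, choose an injective *rank function* $\rho_i\colon X\to\{1,\dots,n\}$ that sorts $X$ by $\gamma_i$, breaking ties arbitrarily.

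Add $k$ formal symbols $\infty_1,\dots,\infty_k$. The letter $S$ always denotes a subset of $X\cup\{\infty_1,\dots,\infty_k\}$ that meets $X$. Define
$$\rho_i(S)=\begin{cases}\infty&\text{if }\infty_i\in S,\\ \max_{x\in S\cap X}\rho_i(x)&\text{otherwise,}\end{cases}$$
$$L(S)=\{y\in X:\rho_i(y)<\rho_i(S)\text{ for all }i\}.$$
The *$i$-th leader* of $S$ is $\infty_i$ in the first case, and the point attaining the maximum in the second. The elements of $S$ that are not leaders form its *core*, $\tau(S)=S\cap L(S)$.

**Definition.** A *witness* of $S$ is a closed ball, possibly of radius $0$, that contains $S\cap X$ and has no point of $L(S)$ in its interior. The *incremental Delaunay complex* $\mathcal I$ consists of the nonempty sets $\sigma\subseteq X$ that have a witness.

If $S'\subseteq S$, then $L(S')\subseteq L(S)$, so a witness of $S$ is also a witness of $S'$. In particular $\mathcal I$ is a simplicial complex.

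The core lies on the boundary of every witness. Hence, if $S$ has a witness,
$$|\tau(S)|\le d+1\qquad\text{and}\qquad |S|\le D:=d+k+1. \tag{1}$$

For nonempty $\sigma\subseteq X$, let $\gamma(\sigma)$ be the coordinatewise maximum of $\gamma$ on $\sigma$, and let $\operatorname{meb}(\sigma)$ be the radius of its smallest enclosing ball. For $\sigma\in\mathcal I$, let $\omega(\sigma)$ be the least radius of a witness, which exists by compactness. Define
$$\begin{aligned}
\mathcal D(\gamma)_{p,r}&=\{\sigma\in\mathcal I:\gamma(\sigma)\le p,\ \omega(\sigma)\le r\},\\
\mathcal{DC}(\gamma)_{p,r}&=\{\sigma\in\mathcal I:\gamma(\sigma)\le p,\ \operatorname{meb}(\sigma)\le r\},\\
\mathcal C(\gamma)_{p,r}&=\{\emptyset\ne\sigma\subseteq X:\gamma(\sigma)\le p,\ \operatorname{meb}(\sigma)\le r\}.
\end{aligned}$$
Then $\mathcal D\subseteq\mathcal{DC}\subseteq\mathcal C$. The Čech filtration $\mathcal C$ is weakly equivalent to $\mathcal O$ by (T3).

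For $k=2$ with injective $\gamma_i$, and $\sigma$ with leaders $x,y$, we have $L(\sigma)=X_{\gamma(\sigma)}\setminus\{x,y\}$. So our witnesses are exactly those of [2, Definition 3.1]. For $k=1$ they are those of [1, Definition 2.1].

## 3. The lifting

For $u=(c,h)\in\mathbb R^d\times\mathbb R$, put
$$R(u)=h+\|c\|^2,\qquad \pi_u(x)=\|x-c\|^2-R(u)=\|x\|^2-2\langle c,x\rangle-h.$$
When $R(u)\ge0$, we identify $u$ with the ball of center $c$ and squared radius $R(u)$. Then $u$ is a witness of $S$ exactly when
$$\pi_u\le0\text{ on }S\cap X,\qquad \pi_u\ge0\text{ on }L(S). \tag{2}$$
These are linear inequalities in $u$, and they force $R(u)\ge0$.

For $M>1$ and $t\in\mathbb R^k$, put $w_t(x)=\sum_{i=1}^k t_iM^{\rho_i(x)}$. Define the polyhedron
$$P_M=\{(u,t)\in\mathbb R^{D}:\ t\ge0,\ \ \pi_u(x)+w_t(x)\ge0\text{ for all }x\in X\}.$$
Label the inequality $t_i\ge0$ by $\infty_i$, and label the other inequalities by their points. Let $P_M(S)$ be the face, possibly empty, on which all inequalities labelled by $S$ are tight.

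**Lemma 4 (lifting lemma).**

(a) If $S$ has no witness, then $P_M(S)=\emptyset$ for all large $M$.

(b) If $S$ has a witness of radius less than $r$, then for all large $M$ the face $P_M(S)$ contains a point with $R(u)<r^2$.

(c) If $P_M(S)$ contains a point with $R(u)\le r^2$ for arbitrarily large $M$, then $S$ has a witness of radius at most $r$.

*Proof.* Write $\sigma=S\cap X$, $L=L(S)$ and $\tau=\tau(S)$.

We begin with an estimate. Let $(u,t)\in P_M(S)$, and put
$$W=\max_{x\in\sigma}w_t(x)=\max_{x\in\sigma}(-\pi_u(x)),\qquad \eta=kW/M.$$
Let $y\in L$ and $i\le k$. If $\infty_i\in S$, then $t_i=0$. Otherwise the $i$-th leader $x\in\sigma$ has $\rho_i(x)\ge\rho_i(y)+1$, so $t_iM^{\rho_i(y)}\le w_t(x)/M\le W/M$. Summing over $i$ gives $w_t(y)\le\eta$. Therefore
$$\pi_u\le0\text{ on }\sigma,\qquad \pi_u\ge-\eta\text{ on }L. \tag{3}$$

*Proof of (c).* Here $W\le R(u)\le r^2$, so $\eta\to0$ as $M\to\infty$. The balls $u$ contain $\sigma$ and have radius at most $r$, so a subsequence converges. By (3), its limit satisfies (2).

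*Proof of (a).* The system (2) is infeasible. By Farkas' lemma there are $\alpha_x\ge0$ for $x\in\sigma$ and $\beta_y\ge0$ for $y\in L$ such that
$$\sum_{x\in\sigma}\alpha_x\pi_u(x)-\sum_{y\in L}\beta_y\pi_u(y)=1\qquad\text{for all }u. \tag{4}$$
Extend $\alpha$ and $\beta$ by zero to $X$. The part of (4) that is linear in $u$ vanishes, and the constant part does not. So $\alpha-\beta$ is a nonzero affine dependence among the points of $X$. By general position, its support $T$ has at least $d+2$ points and affinely spans $\mathbb R^d$.

Suppose $(u,t)\in P_M(S)$. Rewrite (4) as
$$1+\sum_{x\in\sigma}\alpha_x(-\pi_u(x))+\sum_{y\in L}\beta_y(\pi_u(y)+\eta)=\eta\sum_{y\in L}\beta_y .$$
Every term on the left is nonnegative by (3). Hence
$$1\le C_1\eta,\qquad |\pi_u(z)|\le C_1\eta\quad\text{for }z\in T.$$
Here and below, the constants $C_j$ do not depend on $M$, $u$ or $t$.

The function $z\mapsto\pi_u(z)-\|z\|^2$ is affine, and every point of $X$ is a fixed affine combination of $T$. It follows that
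$$W\le\max_{z\in X}|\pi_u(z)|\le C_2(1+\eta)\le C_3\eta=C_3kW/M.$$
Since $\eta>0$, we have $W>0$. Thus $M\le C_3k$, which proves (a).

*Proof of (b).* The points of $X$ on the boundary of the given witness are affinely independent. So we can change the values of $\pi_u$ on them independently by small changes of $u$. This gives a witness $u_0$ with $R(u_0)<r^2$ and
$$\pi_{u_0}=0\text{ on }\tau,\qquad \pi_{u_0}<0\text{ on }\sigma\setminus\tau,\qquad \pi_{u_0}>0\text{ on }L\setminus\tau .$$

For each $x\in\sigma\setminus\tau$, choose a coordinate $i(x)$ that $x$ leads. These coordinates are distinct. Introduce an unknown $a_x$ for each such $x$, and set
$$t_i=\begin{cases}0&\text{if }\infty_i\in S,\\ a_xM^{-\rho_i(S)}&\text{if }i=i(x),\\ M^{-\rho_i(S)-1/2}&\text{otherwise.}\end{cases}$$
The equations $\pi_u(z)+w_t(z)=0$, for $z\in\sigma$, form a linear system in $(u,a)$. As $M\to\infty$, its coefficients and constant terms converge to those of the system
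$$\pi_u(z)=0\quad(z\in\tau),\qquad \pi_u(x)+a_x=0\quad(x\in\sigma\setminus\tau).$$
The limit system has full row rank, because $\tau$ is affinely independent and each other row has its own unknown. It has the solution $u=u_0$, $a_x=-\pi_{u_0}(x)>0$. Hence, for large $M$, the original system has solutions that converge to this one. They satisfy $t\ge0$ and $R(u)<r^2$ when $M$ is large.

It remains to check the inequalities of the points $y\in X\setminus\sigma$. If $y\in L$, then $\pi_u(y)\to\pi_{u_0}(y)>0$ and $w_t(y)\ge0$. If $y\notin L$, then injectivity of the ranks gives an $i$ with $\rho_i(y)\ge\rho_i(S)+1$ and $\infty_i\notin S$. Then $w_t(y)\to\infty$, while $\pi_u(y)$ stays bounded. In both cases the inequality holds for large $M$. ∎

Call $S$ a *basis* if it has a witness and $|S|=D$. Whenever we count or compute, we assume $n>d$, since smaller inputs have constant size.

**Proposition 5.** For all large $M$, taking the set of tight inequalities gives a bijection from the vertices of $P_M$ to the bases. The simplices of $\mathcal I$ are exactly the nonempty subsets of $X$ contained in a basis. Consequently $\dim\mathcal I\le d+k$ and $|\mathcal I|=O(n^m)$.

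*Proof.* There are finitely many sets $S$. So by Lemma 4, for large $M$, we have $P_M(S)\neq\emptyset$ exactly when $S$ has a witness.

Along a line contained in $P_M$, all $t_i$ and all $\pi_u(x)$ would be constant. This is impossible because $X$ affinely spans $\mathbb R^d$. So (T1) applies.

A vertex has at least $D>k$ tight inequalities. Its tight set therefore meets $X$ and has a witness, so it is a basis by (1). Conversely, if $S$ has a witness, then $P_M(S)$ contains a vertex, whose basis contains $S$. This proves the first two claims.

Finally, $P_M$ has $O((n+k)^{\lfloor D/2\rfloor})=O(n^m)$ vertices, and each basis has $2^D$ subsets. ∎

## 4. Weak equivalence

**Proposition 6.** For all $(p,r)$, the inclusions of $\mathcal D(\gamma)_{p,r}$ and $\mathcal{DC}(\gamma)_{p,r}$ into $\mathcal C(\gamma)_{p,r}$ are homotopy equivalences. Hence $\mathcal D(\gamma)$ and $\mathcal{DC}(\gamma)$ are models of $\mathcal O(\gamma)$.

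*Proof.* If $\sigma\subseteq X_p$, then $L(\sigma)\subseteq X_p$. So the three complexes do not change if we replace $X$ by $X_p$ and keep the ranks. Lemma 4 uses only that the ranks are injective and integer valued, so it still applies. We may thus assume $X=X_p\neq\emptyset$. Increasing $r$ slightly changes none of the complexes, so we may also assume that $r$ is not a value of $\omega$.

Fix a large $M$. On $E=\mathbb R^d\times[0,\infty)^k$, define
$$F_x(c,t)=\|c-x\|^2+w_t(x),\qquad V_x=\{e\in E:F_x(e)\le F_y(e)\text{ for all }y\in X\}.$$
Each $F_x$ is convex and each $F_x-F_y$ is affine, so $V_x$ is closed and convex.

We have $\pi_u(x)+w_t(x)=F_x(c,t)-R(u)$. Thus $(u,t)\in P_M(\sigma)$ exactly when $(c,t)\in\bigcap_{x\in\sigma}V_x$ and $R(u)=\min_yF_y(c,t)$. Lemma 4 now gives two facts:

- the nerve of the sets $V_x$ is $\mathcal I$;
- the nerve of the sets $V_x\cap\{F_x\le r^2\}$ is $\mathcal D(\gamma)_{p,r}$.

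*The inclusion of $\mathcal D$.* The families $V_x\cap\{F_x\le r^2\}$ and $\{F_x\le r^2\}$ consist of closed convex sets and have the same union, namely $\{\min_xF_x\le r^2\}$. The nerve of the second family is $\mathcal C(\gamma)_{p,r}$, because $F_x(c,0)\le F_x(c,t)$. Apply (T3).

*The inclusion of $\mathcal{DC}$.* Put $A_x=B_r(x)\times V_x$ and $A'_x=B_r(x)\times E$. The nerves of these families are $\mathcal{DC}(\gamma)_{p,r}$ and $\mathcal C(\gamma)_{p,r}$. Consider the homotopy
$$H_\lambda(z,e)=\big(z,\ (1-\lambda)e+\lambda(z,0)\big),\qquad 0\le\lambda\le1.$$
It is a deformation retraction of $\bigcup A'_x$ onto $Z=\{(z,(z,0)):z\in\mathcal O(\gamma)_{p,r}\}$.

We claim that it preserves $\bigcup A_x$. Let $(z,e)\in A_x$, and let $y\in X$ satisfy $\|z-y\|>r$. The affine function $F_y-F_x$ is nonnegative at $e$ and at $(z,0)$, hence on the segment between them. So at each point of this segment, the minimum of the functions $F_{x'}$ is attained by some $x'$ with $\|z-x'\|\le r$. This proves the claim.

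Both unions therefore deformation retract onto $Z$, and (T3) applies again. ∎

## 5. Proof of Theorem 1

### 5.1 General position

By Propositions 5 and 6, only the running time remains. Computing the ranks takes time $O(n\log n)$.

Apply (T2) to $P_M$, with the interior point $c=0$, $h=-1$, $t=(1,\dots,1)$, and treat $M$ as a symbol. Each coefficient of an inequality is a real number or a power $M^j$ with $j\le n$. So each sign test concerns a polynomial in $M$ with $O(1)$ monomials, whose exponents are integers of size $O(n)$. Answer it in constant time by the sign of the leading nonzero coefficient, or by $0$ if there is none.

The run makes finitely many tests, so it coincides with the run for every sufficiently large real $M$. It therefore lists all bases in time $O(n\log n+n^m)$. No large number is ever computed.

Now list the subsets of the bases and radix sort them as tuples of indices. This gives $\mathcal I$ and its facet–cofacet incidences in time $O(n^m)$. Each value $\gamma(\sigma)$ and $\operatorname{meb}(\sigma)$ takes constant time.

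Finally, $\omega(\sigma)^2$ is the minimum of the convex quadratic function $R(u)$ subject to (2). Fix a minimizer. If the inequality of $y\in L(\sigma)$ is tight there, then the minimizer also witnesses $\sigma\cup\{y\}$, because $L(\sigma\cup\{y\})=L(\sigma)$. Deleting constraints that are not tight at a minimizer does not change the value of a convex program. So among the points $y\in L(\sigma)$, we need only keep those with $\sigma\cup\{y\}\in\mathcal I$. These programs have $O(|\mathcal I|)$ constraints in total, and (T4) solves them all in time $O(|\mathcal I|)$.

### 5.2 Arbitrary points

Let $x_1,\dots,x_n$ be arbitrary, with repetitions allowed. We use the perturbation of Emiris and Canny [13],
$$x_j^\varepsilon=x_j+\varepsilon(j,j^2,\dots,j^d),$$
and keep $\gamma$ and the ranks.

For $d+1$ increasing indices, the determinant with rows $(1,x_j^\varepsilon)$ is a polynomial in $\varepsilon$. Its coefficient of $\varepsilon^d$ is a nonzero Vandermonde determinant. For $d+2$ increasing indices, the determinant with rows $(1,x^\varepsilon_j,\|x_j^\varepsilon\|^2)$ has coefficient of $\varepsilon^{d+2}$ equal to
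$$\sum_{d/2<i\le d}\det\big(1,j,\dots,j^d,j^{2i}\big)_j .$$
This is a nonempty sum of generalized Vandermonde determinants with positive nodes, so it is positive. Hence $X^\varepsilon$ is in general position for all small $\varepsilon>0$.

Run the halfspace intersection with both $M$ and $\varepsilon$ symbolic. To answer a test, take the leading coefficient in $M$, and then the sign of its lowest-order coefficient in $\varepsilon$. This still takes constant time. The run agrees with the real run for every small $\varepsilon$ and every $M$ that is large in terms of $\varepsilon$. So it yields a complex $K$ equal to $\mathcal I(X^\varepsilon)$ for all small $\varepsilon$.

Using the unperturbed radii, define
$$\mathcal{DC}(\gamma)_{p,r}=\{\sigma\in K:\gamma(\sigma)\le p,\ \operatorname{meb}(\sigma)\le r\}.$$
Fix $(p,r)$, and choose $r'>r$ so that no value of $\operatorname{meb}$ lies in $(r,r']$. By continuity, for small $\varepsilon$ and every $\sigma$,
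$$\operatorname{meb}(\sigma)\le r\iff \operatorname{meb}(\sigma^\varepsilon)\le r'.$$
So the inclusion $\mathcal{DC}(\gamma)_{p,r}\subseteq\mathcal C(\gamma)_{p,r}$ is the corresponding inclusion for $X^\varepsilon$ at $(p,r')$. It is a homotopy equivalence by Proposition 6. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### 6.1 Isolated simplices force cells

Let $b(\sigma)=(\gamma(\sigma),\operatorname{meb}(\sigma))$ be the birth grade of $\sigma$ in the Čech filtration. Call $\sigma$ *isolated* if no other nonempty subset of $X$ has the same birth grade.

By (T3), the Euler characteristic at a grade $\xi$ is
$$\chi(\mathcal O(\gamma)_\xi)=\sum_{\emptyset\ne\sigma\subseteq X}(-1)^{|\sigma|-1}\,\mathbf 1[b(\sigma)\le\xi]. \tag{5}$$
The functions $\xi\mapsto\mathbf 1[g\le\xi]$, for distinct grades $g$, are linearly independent. To see this, evaluate a supposed relation at a minimal $g$ with nonzero coefficient. For isolated $\sigma$, the coefficient of $g=b(\sigma)$ in (5) is $\pm1$.

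A model expresses the same function as a signed sum of such indicators, with one term per cell. So it has a cell born at $b(\sigma)$ for every isolated $\sigma$. The minimal free resolutions of the modules $H_j(\mathcal O(\gamma))$ give another such expression, with one term per generator, and the same conclusion holds for them.

It therefore suffices to construct $\Omega(n^m)$ isolated simplices.

### 6.2 The construction

If $d=k=1$, then $m=1$. For distinct points with distinct values, all $n$ vertices are isolated. In the other cases, set
$$(\ell_1,\ell_2,\ell_3)=\begin{cases}
(1,\ d/2,\ \lfloor (k-1)/2\rfloor)&d\text{ even},\\
(2,\ (d-1)/2,\ \lfloor k/2\rfloor-1)&d\text{ odd},\ k\ge2,\\
(1,\ (d-1)/2,\ 0)&d\ge3\text{ odd},\ k=1,
\end{cases}$$
and put $\ell=\ell_1+\ell_2$. In each case
$$\ell\ge2,\qquad \ell-1+\ell_2\le d,\qquad \ell_1+2\ell_3\le k,\qquad \ell+\ell_3=m.$$

Let $v_1,\dots,v_\ell$ be unit vectors forming a regular simplex centered at $0$. Choose orthonormal vectors $e_j$, for $\ell_1<j\le\ell$, that are orthogonal to all the $v_i$. This takes $\ell-1+\ell_2\le d$ dimensions.

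Put $\nu=\lfloor n/m\rfloor$ and $\kappa=(1-1/\ell)/2$, and let $\varepsilon>0$ be small in terms of $\nu$. We use $m$ groups of points $q_j(s)$, with $1\le j\le m$ and $1\le s\le\nu$.

- **Radial groups**, $j\le\ell_1$. Put $q_j(s)=(1-\varepsilon^2s)v_j$. Each has its own coordinate of $\gamma$, with value $s$ at $q_j(s)$.
- **Arc groups**, $\ell_1<j\le\ell$. Put $q_j(s)=(1-\kappa\varepsilon^2s^2)v_j+\varepsilon s\,e_j$.
- **Central groups**, $\ell<j\le m$. Put $q_j(s)=0$ for now. Each has its own two coordinates of $\gamma$, with values $(s,\nu+1-s)$ at $q_j(s)$.

All unspecified values of $\gamma$ are $0$. The remaining $n-m\nu$ points are placed far away.

Fix $(s_1,\dots,s_m)\in\{1,\dots,\nu\}^m$, and let
$$\sigma=\{q_j(s_j):j\le m\},\qquad Q=\{q_j(s_j):j\le\ell\}.$$
The simplex $Q$ is an $O(\varepsilon)$-perturbation of the regular simplex. So its circumcenter $c$, taken in its affine hull, has barycentric coordinates $1/\ell+O(\varepsilon)$. These are positive, so the circumball $B_Q$ centered at $c$ is the smallest enclosing ball of $Q$. Moreover,
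$$c=O(\varepsilon),\qquad \langle c,e_j\rangle=\varepsilon s_j/\ell+O(\varepsilon^2).$$

On an arc group, $\|q_j(s)\|^2=1+\varepsilon^2s^2/\ell+O(\varepsilon^4)$. Expanding the squared distances gives
$$\|q_j(s)-c\|^2-\|q_j(s_j)-c\|^2=\begin{cases}2\varepsilon^2(s_j-s)+O(\varepsilon^3)&\text{on a radial group},\\ \varepsilon^2(s-s_j)^2/\ell+O(\varepsilon^3)&\text{on an arc group}.\end{cases}$$
So for small $\varepsilon$, the following hold for all choices of $(s_1,\dots,s_m)$:

1. Radial points with $s<s_j$, arc points with $s\ne s_j$, and the far points lie strictly outside $B_Q$.
2. All central points lie in the interior of $B_Q$.

These conditions, and the positivity of the barycentric coordinates, survive small perturbations. Perturb the points into general position, so that in addition all subsets with between $2$ and $d+1$ points have distinct circumradii. This is a generic condition. Indeed, squared circumradii are rational functions, and those of two different subsets are different functions: move a point that belongs to only one of the subsets far away.

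We claim that $\sigma$ is now isolated. By condition 2, its smallest enclosing ball is $B_Q$. Suppose $b(\sigma')=b(\sigma)$. The smallest enclosing ball of $\sigma'$ is the smallest circumball of an affinely independent subset of $\sigma'$. Since circumradii are distinct, that subset is $Q$. Hence
$$Q\subseteq\sigma'\subset B_Q.$$

The equality $\gamma(\sigma')=\gamma(\sigma)$ excludes radial points with $s>s_j$. Together with condition 1, this shows that $\sigma'\setminus Q$ consists of central points.

In a central group $j$, the same equality forces $\sigma'$ to contain at least one point. Every such point satisfies $s\le s_j$ and $\nu+1-s\le\nu+1-s_j$, so it is $q_j(s_j)$. Thus $\sigma'=\sigma$.

We have found $\nu^m=\Omega(n^m)$ isolated simplices. Isolation also survives small perturbations of $\gamma$, so the $\gamma_i$ can be taken injective.

For the interlevel case, take $(\ell_1,\ell_2,\ell_3)=(2,\lfloor (d-1)/2\rfloor,0)$. Then $\ell=\lceil d/2\rceil+1=m$ and $\ell-1+\ell_2\le d$. Set $\delta(q_1(s))=-s$, $\delta(q_2(s))=s$, and $\delta=0$ elsewhere. For $\gamma=(-\delta,\delta)$ we get $\gamma(\sigma)=(s_1,s_2)$, and the argument above applies unchanged. ∎

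**Remark.** For $k\le2$, the lower bound persists if a cell may have several birth grades, provided the size counts all of them. The region in which a cell with $g$ birth grades is present corresponds to a monomial ideal with $g$ generators in at most three variables. This ideal has a free resolution of total rank $O(g)$ by [5, Theorem 6.3]. So the cell contributes only $O(g)$ indicator terms to the Euler characteristic.

## 7. Proof of Theorem 3

We traverse the graph of $P_M$, for large $M$, using only queries about the original points. Enumerating the vertices of a polyhedron by ray shooting follows Chan [7].

By Proposition 5 and (T1), the bases form a connected graph, where two bases are adjacent if they share $D-1$ elements. There are at most $2^kN$ bases, because $S\cap X\in\mathcal I$ for every basis $S$. Also $N\ge n$.

By (1), a basis has $k$ distinct leaders and a core $\tau$ of $d+1$ points. Its only witness is the circumball $B(\tau)$, and no other point of $X$ lies on the boundary of this ball.

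A first basis is $\tau\cup\{\infty_1,\dots,\infty_k\}$, where $\tau$ is any $d$-simplex of the Delaunay triangulation of $X$. Such a simplex corresponds to a vertex of $\{u:\pi_u\ge0\text{ on }X\}$. It can be found in time $O(n)$ by shooting $d+1$ successive rays by brute force.

### Queries

A *box* is a subset of $X$ defined by restricting each rank $\rho_i$ to an interval. A *query* consists of a box $Y$, a point $u\in\mathbb R^{d+1}$ with $\pi_u>0$ on $Y$, and a ray from $u$. It returns a point $y\in Y$ whose hyperplane $\{u':\pi_{u'}(y)=0\}$ is hit first, if there is one.

The ray from $(c,-\|c\|^2-1)$ in the direction of increasing $h$ finds a point of $Y$ nearest to $c$. So one query decides whether a box meets a given open ball. Since $L(S)$ is a box, one query also decides whether a given set $S$ is a basis.

**Lemma 7.** All bases adjacent to a given basis $S$ can be found with $O(\log n)$ queries.

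*Proof.* Consider each of the $D$ subsets $G\subset S$ of size $D-1$. We produce $O(1)$ candidates that include every $y\notin S$ for which $S'=G\cup\{y\}$ is a basis. We then test each candidate.

*Case 1: $y$ is the $i$-th leader of $S'$.* Then $\tau=\tau(S')\subseteq G$, and $\rho_j(S')=\rho_j(G)$ for $j\ne i$. Let
$$Y=\{z\in X\cap\operatorname{int}B(\tau):\rho_j(z)<\rho_j(G)\text{ for all }j\neq i\}.$$
Since $B(\tau)$ witnesses $S'$, every $z\in Y$ has $\rho_i(z)\ge\rho_i(S')$.

If $y=\infty_i$, it follows that $Y$ is empty. Otherwise $y\in Y$, because $y$ lies in the interior of $B(\tau)$ and leads no other coordinate. Then $y$ is the element of $Y$ with least $\rho_i$. In either case, binary search on $\rho_i$ finds $y$ from $(\tau,i)$ with $O(\log n)$ queries. We try all $O(1)$ choices of $(\tau,i)$.

*Case 2: $y\in\tau(S')$.* Then $L(S')=L(G)$, and $\tau(G)=\tau(S')\setminus\{y\}$ has $d$ points. Let $u$ and $u'$ be the witnesses of $S$ and $S'$. Both witness $G$, so both lie on the line
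$$\Lambda=\{v\in\mathbb R^{d+1}:\pi_v=0\text{ on }\tau(G)\}.$$
Let $Y=L(G)\setminus S$, which contains $y$. By general position, $\pi_u>0$ on $Y$, and $\pi_{u'}\ge0$ on $Y$ with equality only at $y$. So $y$ is the unique first hit on one of the two rays from $u$ along $\Lambda$.

The set $Y$ is a union of $O(1)$ boxes, obtained by cutting $L(G)$ at the $\rho_1$-values of $S\cap X$. Hence $O(1)$ queries suffice. ∎

### Running time

A graph search, with the visited bases stored in a balanced tree, finds all bases using $O(N\log n)$ queries.

Build a $k$-dimensional range tree on the rank vectors. Its canonical subsets have sizes $n_v$ with $\sum n_v=\tilde O(n)$, and every box is a disjoint union of $O(\log^k n)$ of them. Answer a query by applying (T5) to each of these subsets and taking the earliest hit.

If subset $v$ receives $q_v$ queries, then $\sum q_v=\tilde O(N)$. Since $2\theta\ge1$, the Cauchy–Schwarz inequality gives
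$$\sum_v(n_vq_v)^\theta\le\Big(\sum_v\sqrt{n_vq_v}\Big)^{2\theta}\le\Big(\sum_v n_v\sum_vq_v\Big)^\theta=\tilde O\big((nN)^\theta\big).$$
So the bases are found in time $\tilde O(N+(nN)^\theta)$. As in Section 5.1, both filtrations are then obtained in $O(N)$ further time. ∎
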